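# Tautological Chern classes of matroids via the binomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fife, Mannino and Rincón gave an explicit formula for the tautological Chern classes of a matroid. We prove it directly from the definition of these classes: at each torus-fixed point, the formula is the binomial theorem applied $n$ times. The proof needs no auxiliary matroids and no global Chern roots, and it works equivariantly for every integer-valued set function. The same method gives a short proof of their Gröbner basis theorem for the rank-nullity ring of a uniform matroid.

## 1. Introduction

Let $E=\{1,\dots,n\}$. The Chow ring of the permutohedral variety is

$$
A=\frac{\mathbb Z[x_S:\emptyset\ne S\subseteq E]}{\langle x_Sx_T: S,T\text{ incomparable}\rangle+\langle \sum_{S\ni e}x_S: e\in E\rangle}.
$$

Let $M$ be any matroid on $E$, with rank function $\operatorname{rk}$ and nullity function $\operatorname{nul}(S)=|S|-\operatorname{rk}(S)$. Berget, Eur, Spink and Tseng [BEST] defined its tautological Chern classes $c_k(\mathcal S_M),\,c_k(\mathcal Q_M)\in A^k$.

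For a function $\rho:2^E\to\mathbb Z$ with $\rho(\emptyset)=0$, put

$$
C_k(\rho)=(-1)^k\sum\ \prod_{i=1}^{l}\binom{\rho(S_i)-p_1-\dots-p_{i-1}}{p_i}\,x_{S_i}^{p_i}. \tag{1}
$$

The sum runs over all chains $\emptyset\subsetneq S_1\subsetneq\dots\subsetneq S_l\subseteq E$ and all positive integers $p_1,\dots,p_l$ with sum $k$. The main theorem of [FMR] is the following.

**Theorem 1** ([FMR, Theorem 3.1]). *For every matroid $M$ on $E$ and every $k\ge0$,*

$$
c_k(\mathcal S_M)=C_k(\operatorname{rk}),\qquad c_k(\mathcal Q_M)=C_k(\operatorname{nul}).
$$

We use $\binom mp=m(m-1)\cdots(m-p+1)/p!$ for all $m\in\mathbb Z$. The convention for $m<0$ does not affect Theorem 1. Indeed, when $\rho$ is monotone, the first factor in (1) with a negative upper entry is preceded by a factor $\binom mp$ with $0\le m<p$, which is zero.

### Previous proofs

The only proof of the full theorem that I know is the one in [FMR]. Counting from the definition of the classes, it has four steps, of which the first two are imported from [BEST, Appendix III].

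1. Place $M$ in a full flag $M_0,\dots,M_n$ of matroid quotients, for instance its Higgs lift.
2. Use the flag to split the tautological $K$-classes into line bundles, and compute their divisors. This gives global Chern roots.
3. Use the rank inequalities for quotients to show that these roots have coefficients $0$ or $-1$, and that the sets of roots involving $x_S$ are nested along chains.
4. Count the occurrences of each monomial in the product of the linear factors.

Earlier, Caraballo Alba and Liu [CL] proved the specialization to Chern–Schwartz–MacPherson cycles, which Fife and Rincón had conjectured. They used blow-up formulas for realizable matroids and deletion–contraction in general. Their extraction of coefficients already works along one maximal flag at a time.

### What is new

We start from the same definition, remove steps 1–3, and replace step 4 by the binomial theorem. The only fact about matroids that we use is that the greedy algorithm finds the lexicographically first basis.

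The whole argument is Section 3. It treats $\mathcal S_M$ and $\mathcal Q_M$ together and proves a stronger statement, Theorem 3, which is equivariant and holds for every $\rho$. Consequently, the single formula (1) also computes arbitrary products and inverses of total tautological Chern classes (Section 4).

Section 5 is independent of Theorem 1. It reproves the results of [FMR] on uniform matroids, replacing their multinomial computation of the relations by a single count of subsets.

## 2. The definition of the classes

We recall the standard fixed-point description of $A$, in which the tautological classes are defined; see [Br] and [BEST, Theorem 2.1].

The equivariant Chow ring $\widetilde A$ is the ring of integral piecewise polynomials on the braid fan in $\mathbb R^n$. An element $f$ is determined by its polynomials $f_\sigma\in\mathbb Z[t_1,\dots,t_n]$ on the chambers $t_{\sigma(1)}\ge\dots\ge t_{\sigma(n)}$, one for each permutation $\sigma$ of $E$. These are its restrictions to the torus-fixed points. One has $A=\widetilde A/(t_1,\dots,t_n)$.

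Given $\sigma$, write $\sigma[j]=\{\sigma(1),\dots,\sigma(j)\}$, with $\sigma[0]=\emptyset$. Put $\xi_j=t_{\sigma(j)}-t_{\sigma(j+1)}$ for $j<n$ and $\xi_n=t_{\sigma(n)}$, so that

$$
t_{\sigma(j)}=\xi_j+\dots+\xi_n. \tag{2}
$$

The generator $x_S$ is the image of the piecewise linear function $\tilde x_S$ that equals $1$ at the indicator vector of $S$ and $0$ at all other indicator vectors. Explicitly,

$$
(\tilde x_S)_\sigma=\begin{cases}\xi_j&\text{if }S=\sigma[j],\\ 0&\text{if }S\text{ is not an initial segment of }\sigma.\end{cases} \tag{3}
$$

For $S\ne E$, this is the usual representative of a toric boundary divisor. By (2) we have $\sum_{S\ni e}\tilde x_S=t_e$, so $\tilde x_E$ maps to $x_E$ as well.

Let $B_\sigma$ be the lexicographically first basis of $M$ for the order $\sigma(1),\dots,\sigma(n)$. It is obtained greedily: $\sigma(j)\in B_\sigma$ exactly when $\operatorname{rk}(\sigma[j])>\operatorname{rk}(\sigma[j-1])$.

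By definition [BEST, Definition 3.9], the weights of $\mathcal S_M$ at $\sigma$ are $-t_e$ for $e\in B_\sigma$, and those of $\mathcal Q_M$ are $-t_e$ for $e\notin B_\sigma$. In other words, the total Chern classes $c(\mathcal S_M)$ and $c(\mathcal Q_M)$ are the images in $A$ of the piecewise polynomials

$$
\tilde c(\mathcal S_M)_\sigma=\prod_{e\in B_\sigma}(1-t_e),\qquad
\tilde c(\mathcal Q_M)_\sigma=\prod_{e\notin B_\sigma}(1-t_e). \tag{4}
$$

## 3. The proof

**Lemma 2.** *Let $m_1,\dots,m_n$ be integers, let $m_0=0$, and put $L_j=1-\xi_j-\dots-\xi_n$. Then, in $\mathbb Z[[\xi_1,\dots,\xi_n]]$,*

$$
\prod_{j=1}^n L_j^{\,m_j-m_{j-1}}
=\sum_{p_1,\dots,p_n\ge0}\ \prod_{j=1}^n\binom{m_j-p_1-\dots-p_{j-1}}{p_j}(-\xi_j)^{p_j}.
$$

*Proof.* For $n=1$ this is the binomial theorem. For $n>1$ we have $L_1=L_2-\xi_1$, so the binomial theorem gives

$$
L_1^{m_1}L_2^{m_2-m_1}=\sum_{p_1\ge0}\binom{m_1}{p_1}(-\xi_1)^{p_1}L_2^{m_2-p_1}.
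$$

Multiply by the factors with $j\ge3$, and apply induction to the sequence $m_2-p_1,\dots,m_n-p_1$. ∎

Let $\widetilde C_k(\rho)\in\widetilde A$ be the expression (1) with $\tilde x_S$ in place of $x_S$.

**Theorem 3.** *For every $\rho:2^E\to\mathbb Z$ with $\rho(\emptyset)=0$ and every permutation $\sigma$,*

$$
\sum_{k\ge0}\widetilde C_k(\rho)_\sigma=\prod_{j=1}^n\bigl(1-t_{\sigma(j)}\bigr)^{\rho(\sigma[j])-\rho(\sigma[j-1])}
\qquad\text{in }\mathbb Z[[t_1,\dots,t_n]]. \tag{5}
$$

*Proof.* By (3), only chains of initial segments of $\sigma$ contribute to the left side. Give each omitted initial segment the exponent $0$, which contributes a factor $1$. The left side is then the sum in Lemma 2, with $m_j=\rho(\sigma[j])$. By (2), $L_j=1-t_{\sigma(j)}$. ∎

**Proof of Theorem 1.** For $\rho=\operatorname{rk}$, the $j$-th exponent in (5) is $1$ if $\sigma(j)\in B_\sigma$ and $0$ otherwise. For $\rho=\operatorname{nul}$, it is the other way round. So (5) gives exactly the two products (4), for every $\sigma$. Take degree-$k$ parts and pass to $A$. ∎

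## 4. Consequences

### The rank-nullity ring

Let $y_{a,b}\in A$ be the sum of the $x_S$ over the nonempty sets $S$ of rank $a$ and nullity $b$. These elements generate the *rank-nullity ring* $R(M)\subseteq A$ of [FMR].

Suppose $(0,0)<(a_1,b_1)<\dots<(a_l,b_l)$ in the coordinatewise order, and let all $p_i$ be positive. Since incomparable variables multiply to zero, $\prod_i y_{a_i,b_i}^{p_i}$ is the sum of the monomials $\prod_i x_{S_i}^{p_i}$ over all chains with these ranks and nullities. In either formula of Theorem 1, all these monomials have the same coefficient. Grouping them, as in [FMR], gives

$$
c_k(\mathcal S_M),\ c_k(\mathcal Q_M)\in R(M).
$$

### Products and inverses

Write $C(\rho)=\sum_kC_k(\rho)\in A$. The sum is finite because $A^k=0$ for $k\ge n$.

**Corollary 4.** *One has $C(\rho+\rho')=C(\rho)\,C(\rho')$. Hence, for matroids $M_1,\dots,M_s$ on $E$ and integers $u_i,v_i$,*

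$$
\prod_{i=1}^s c(\mathcal S_{M_i})^{u_i}\,c(\mathcal Q_{M_i})^{v_i}
=C\Bigl(\sum_{i=1}^s \bigl(u_i\operatorname{rk}_{M_i}+v_i\operatorname{nul}_{M_i}\bigr)\Bigr).
$$

*Proof.* The exponents in (5) are additive in $\rho$, which gives the first claim. The second follows from it and Theorem 1. ∎

## 5. Uniform matroids

Put $z_j=\sum_{|S|=j}x_S$. In a uniform matroid, the size of a set determines its rank and nullity, so $R(U_{r,n})$ is the subring $\mathbb Z[z_1,\dots,z_n]$ of $A$. For $0\le a<b\le n$, and with $Z_0=1$, define

$$
g_{a,b}=Z_a\sum_{i=b}^n\binom{i-a-1}{b-a-1}(Z_i+\dots+Z_n)^{b-a}\ \in\ \mathbb Z[Z_1,\dots,Z_n].
$$

**Theorem 5** ([FMR]). *The ring $R(U_{r,n})$ equals the invariant ring $A^{\mathfrak S_n}$. It has a $\mathbb Z$-basis consisting of the monomials*

$$
z_{s_1}^{p_1}\cdots z_{s_l}^{p_l},\qquad 0=s_0<s_1<\dots<s_l\le n,\quad 1\le p_i<s_i-s_{i-1}, \tag{6}
$$

*and its degree-$d$ part has rank $\binom{n-1}{d}$. The $g_{a,b}$ form a Gröbner basis of the kernel of $Z_j\mapsto z_j$, for every monomial order with $Z_1\succ\dots\succ Z_n$.*

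The proof in [FMR] quotes the relations and the monomial basis of Feichtner and Yuzvinsky [FY]. To be self-contained, we reprove these in Steps 1 and 3. Our only additional input is that the Chow ring of a smooth projective toric variety is free abelian, of rank equal to the number of maximal cones [Fu, §5.2]. For $A$ this rank is $n!$.

Step 2 replaces the main computation of [FMR]. Step 4 follows their argument. It uses the fact that $\mathfrak S_n$ permutes the Feichtner–Yuzvinsky basis, as observed in [Li].

*Proof.* Set $x_\emptyset=\tilde x_\emptyset=1$. For $T\ne\emptyset$, put $h_T=\sum_{U\supseteq T}x_U$. Let $\tilde h_T$ and $\tilde z_j$ be the corresponding sums of the $\tilde x_S$. By (2) and (3),

$$
(\tilde z_j)_\sigma=\xi_j,\qquad (\tilde h_T)_\sigma=\xi_i+\dots+\xi_n=t_{\sigma(i)}, \tag{7}
$$

where $\sigma(i)$ is the last element of $T$ in the order $\sigma$.

**Step 1: $x_S\,h_T^{|T\setminus S|}=0$ whenever $S\subsetneq T$.** We have

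$$
\tilde x_S\prod_{e\in T\setminus S}(\tilde h_T-t_e)=0.
$$

Indeed, if $(\tilde x_S)_\sigma\neq0$, then $S$ is an initial segment of $\sigma$. The last element of $T$ then lies in $T\setminus S$, so one of the other factors vanishes by (7). Now pass to $A$, where every $t_e$ is zero.

**Step 2: $g_{a,b}(z_1,\dots,z_n)=0$.** This follows from Step 1 and the identity

$$
g_{a,b}(\tilde z_1,\dots,\tilde z_n)=\sum_{\substack{S\subset T\\ |S|=a,\ |T|=b}}\tilde x_S\,\tilde h_T^{\,b-a}.
$$

To check the identity at $\sigma$, note that only $S=\sigma[a]$ contributes. Exactly $\binom{i-a-1}{b-a-1}$ sets $T\supset\sigma[a]$ of size $b$ have last element $\sigma(i)$. Now apply (7).

**Step 3: a basis of $A$.** Choose a monomial order with $x_S\succ x_T$ whenever $\emptyset\ne S\subsetneq T$. The relation in Step 1 has leading term $x_Sx_T^{|T\setminus S|}$. Reducing by these relations and the incomparability relations shows that $A$ is spanned over $\mathbb Z$ by the monomials

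$$
x_{S_1}^{p_1}\cdots x_{S_l}^{p_l},\qquad \emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_l\subseteq E,\quad 1\le p_i<|S_i\setminus S_{i-1}|. \tag{8}
$$

Let $N_n$ be their number, with $N_0=1$. Count the monomial $1$ separately, and otherwise choose $S_1$ and $p_1$ first. By induction on $n$,

$$
N_n=1+\sum_{m=1}^n\binom nm(m-1)N_{n-m}
=1+n!\sum_{m=1}^n\Bigl(\frac1{(m-1)!}-\frac1{m!}\Bigr)=n!.
$$

Since $A$ is free of rank $n!$, the monomials (8) form a basis.

**Step 4: invariants.** The group $\mathfrak S_n$ permutes the basis (8), so the orbit sums form a basis of $A^{\mathfrak S_n}$. Because incomparable variables multiply to zero, these orbit sums are the elements (6). In particular, $A^{\mathfrak S_n}=R(U_{r,n})$.

Send a monomial (6) to the subset of $\{1,\dots,n-1\}$ whose maximal runs of consecutive integers are $\{s_i-p_i,\dots,s_i-1\}$. This is a bijection onto all subsets, and it takes degree to cardinality. So the rank in degree $d$ is $\binom{n-1}d$.

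Finally, $g_{a,b}$ has leading term $Z_aZ_b^{b-a}$, with coefficient $1$. The monomials divisible by none of these leading terms are exactly those of the form (6), and their images in $A$ are linearly independent. By Step 2, dividing an element of the kernel by the $g_{a,b}$ leaves a remainder that is still in the kernel. That remainder is therefore zero, so the $g_{a,b}$ form a Gröbner basis of the kernel. ∎
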